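\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,mathrsfs,esint,hyperref}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sd}{\mathsf{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Allen-Cahn Flow with Random Heterogeneities]{Allen-Cahn Flow with Microscopic Random Heterogeneities: Mean Curvature Motion and Rare Events}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Allen-Cahn equation with interface width $\epsilon$ in a random checkerboard or a field of Poisson inclusions of size $\delta$. We prove convergence to mean curvature flow, for all times and past singularities, when $\delta$ is smaller by a logarithmic factor than $\epsilon^{(d+5)/(2d)}$ in dimensions $d=2,3,4$, or than $\epsilon$ in dimensions $d\ge5$. These are the scales predicted by Larkin's theory of pinning.

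In the other direction, if $\delta/\epsilon$ is bounded and $\epsilon^{-1}\delta|\log\epsilon|^{1/d}$ is large, then rare events freeze the interface for all times, in every dimension $d\ge 2$. For Poisson inclusions in dimensions $d\ge6$ the two results meet, and the critical scale is $\delta\asymp\epsilon|\log\epsilon|^{-1/d}$. The main tool is a KAM iteration for almost planar fronts in which concentration of measure replaces the Diophantine condition.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the motion of diffuse interfaces through a random material in dimension $d\ge2$. The energy is
\begin{equation*}
\mathscr{F}_{\epsilon,\delta}(u)=\int_{\R^d}\Big(\frac{\epsilon}{2}|\nabla u|^2+\frac1\epsilon\theta(\delta^{-1}x)W(u)\Big)dx,\qquad W(u)=\frac12(1-u^2)^2,
\end{equation*}
and the evolution is its gradient flow
\begin{equation}\label{E:AC}
\partial_tu^\epsilon=\Delta u^\epsilon-\epsilon^{-2}\theta(\delta^{-1}x)W'(u^\epsilon).
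\end{equation}
Here $\epsilon$ is the width of the interface, $\theta$ is a positive random field, and $\delta=\delta(\epsilon)$ is the size of the heterogeneities. We write $\gamma=\delta/\epsilon$ throughout. For constant $\theta$, the interface moves by mean curvature in the limit $\epsilon\to0$ \cite{chen,ess}. We ask how small $\gamma$ has to be for this to remain true, and what happens otherwise.

The static problem has been studied in some depth. For constant $\gamma$, Morfe \cite{morfe} proved $\Gamma$-convergence to an anisotropic surface energy. For $\gamma\to0$, Morfe and Wagner \cite{part1} showed that the limit for the random checkerboard is the homogenized surface energy if
\begin{equation}\label{E:log}
\gamma^d|\log\epsilon|\to0 .
\end{equation}
In \cite{part2}, which is our starting point, they proved that rare events make the logarithm necessary when $d=1$. They expect that it is unnecessary when $d\ge2$.

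These results do not determine the dynamics, since $\Gamma$-convergence ignores the shallow local minima in which a gradient flow may stop. The closest work on \eqref{E:AC} is that of Cristoferi, Ganedi, and Pignatelli \cite{cgp}. They derive mean curvature flow for periodic $\theta$ when $\delta\ll\epsilon^{3/2}$, assuming that the energies of the solutions converge. For periodic media with $\delta\sim\epsilon$, Barles and Souganidis \cite{bs} obtained a curvature flow assuming the existence of smooth standing waves, while Feldman and Morfe \cite{fm} built planar examples in which all interfaces are pinned. In random media, pinning \cite{dds} and homogenization \cite{ac,fi} have been proved for sharp interface models driven by an external force. We know of no earlier derivation of a curvature flow from \eqref{E:AC} with random $\theta$.

The difficulty is the weakness of the driving force. In units where the interface has width one, curvature exerts a force of order $\epsilon$, while the medium exerts a random force of order $\gamma^{d/2}$ on each unit patch. In the regimes of interest the second is far larger. Larkin and Ovchinnikov \cite{lo} argued that such forces cancel up to a length which in our units is $\gamma^{-d/(5-d)}$, and that they can hold an interface against a force of order $\gamma^{2d/(5-d)}$. For $d>5$ this argument predicts no pinning. There, following Fisher \cite{fisher} (see also \cite{cdr}), one expects an exponentially small threshold caused by rare regions.

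\subsection{Convergence to Mean Curvature Flow}
We treat two media, with constants $0<\theta_*<\theta^*$.
\begin{itemize}
\item \emph{Random checkerboard:} $\theta=\Theta_k$ on the unit cube centered at $k\in\Z^d$. The $\Theta_k\le\theta^*$ are i.i.d.\ and nonconstant, with essential infimum $\theta_*$.
\item \emph{Poisson inclusions:} $\theta=\theta^*$ on the union of the unit balls centered at the points of a homogeneous Poisson process, and $\theta=\theta_*$ elsewhere.
\end{itemize}
After rescaling $\epsilon$, we may assume $\E[\theta]=1$. Let $q=\tanh$. We fix a smooth bounded open set $E$ with signed distance $\sd_E$, positive inside, and solve \eqref{E:AC} with
\[
u^\epsilon(x,0)=q(\sd_E(x)/\epsilon).
\]

We use the set-theoretic formulation of the level set flow; see \cite{hw}. A \emph{strict barrier} is a smooth family $(K_t)_{t_1\le t\le t_2}$ of smooth compact regions whose signed distance satisfies $\partial_t\sd<\Delta\sd$ on $\partial K_t$. A closed subset of $\R^d\times[0,\infty)$ is a \emph{weak set flow} if every strict barrier that misses it at time $t_1$ misses it for all $t\in[t_1,t_2)$. Each closed set is the initial slice of a largest weak set flow, called its \emph{level set flow}. Let $E^+$ and $E^-$ be the complements in $\R^d\times[0,\infty)$ of the level set flows of $\R^d\setminus E$ and of $\overline E$. As long as the mean curvature flow of $\partial E$ is smooth, these are its inside and its outside.

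\begin{theorem}\label{T:flow}
Assume that one of the following holds as $\epsilon\to0$:
\begin{equation}\label{E:H}
\begin{cases}
\gamma^d\,\epsilon^{-(5-d)/2}\,|\log\epsilon|\to0, & 2\le d\le4,\\
\gamma\,|\log\epsilon|^{20}\to0, & d\ge5,\\
\gamma^d\,|\log\epsilon|\to0, & d\ge6,\ \text{Poisson inclusions}.
\end{cases}
\end{equation}
Then, for every compact set $K\subseteq E^\pm$, we have $\sup_K|u^\epsilon\mp1|\to0$ in probability.
\end{theorem}

For $\delta=\epsilon^\alpha$, the theorem applies when $\alpha>7/4$, $4/3$, $9/8$ in dimensions $2$, $3$, $4$, respectively, and for every $\alpha>1$ when $d\ge5$. Up to the logarithm, the first line of \eqref{E:H} says that curvature exceeds the Larkin-Ovchinnikov force.

\subsection{Freezing by Rare Events}
The next result holds in every dimension $d\ge2$ and for both media.

\begin{theorem}\label{T:freeze}
For every $\gamma_0\ge1$ there is a $\kappa_*<\infty$ with the following property. If $\gamma\le\gamma_0$ and $\gamma^d|\log\epsilon|\ge\kappa_*$ for all small $\epsilon$, then for each ball $B$ there is a constant $C$ such that, with probability tending to one,
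\[
\sup_{t\ge0}\int_B\big|u^\epsilon(x,t)-(2\cdot\mathbf 1_E(x)-1)\big|\,dx\le C\epsilon^{1/2}.
\]
\end{theorem}

In particular, at the scaling $\delta=\epsilon$ the interface does not move on any time scale, however small the contrast of the medium. Combining the two theorems shows that, in high dimensions, the logarithm in \eqref{E:log} is the correct one for the dynamics.

\begin{corollary}
Consider Poisson inclusions in dimension $d\ge6$, and suppose that $\gamma\to0$ and $\gamma^d|\log\epsilon|\to\kappa\in[0,\infty]$. The limiting interface moves by mean curvature if $\kappa=0$, and it is stationary if $\kappa>\kappa_*$.
\end{corollary}

Some cases remain open. For $d=5$, and for the checkerboard with $d\ge6$, the two theorems are separated by a power of $|\log\epsilon|$. For $d\le4$ the gap is algebraic. We prove that the almost planar fronts behind Theorem \ref{T:flow} cease to exist beyond the Larkin scale (Theorem \ref{T:fronts}(ii)), but we do not prove that the flow is pinned there. Finally, as in the theorems of \cite{part2}, only the potential is random.

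\section{Almost Planar Fronts}\label{S:fronts}

We work in the variable $y=x/\epsilon$ and write
\[
\vartheta(y)=\theta(y/\gamma)=1+\xi(y),\qquad \cE(u)=-\Delta u+\vartheta W'(u).
\]
The size of $\xi$ is measured by $|\xi|_-=\inf\{\|\xi_0\|_\infty+\|\Xi\|_\infty \mid \xi=\xi_0+\dv\Xi\}$. In this section, constants $c,C$ depend only on $d$ and the law of $\theta$. The deterministic statements apply to any measurable $\vartheta$ with values in $[\theta_*,\theta^*]$.

Fix a unit vector $\nu$, put $n=d-1$, and write $y=(y',z)\in\R^n\times\R$ with $z=y\cdot\nu$. Primed differential operators act on $y'$. For $w$ in the strip $S_r=\{w\in\mathbb C\mid|\im w|<r\}$, let
\[
q_w=q(z+w),\qquad p_w=q'(z+w),\qquad e_w=\exp\big(-\tfrac12\sqrt{\theta_*}\,|z+\re w|\big).
\]
We always have $r\le2r_0$, where $r_0$ is the small constant of Lemma \ref{L:linear}. The number $\sigma=\int p_w^2\,dz=4/3$ does not depend on $w$.

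An \emph{$\ell$-family} on $S_r$ is a holomorphic map $w\mapsto U_w\in C_b^1(\R^d;\mathbb C)$, real for real $w$, such that
\begin{equation}\label{E:family}
\cE(U_w)+\ell^{-2}(U_w-q_w)=0\quad\text{in }\R^d.
\end{equation}
We compare it with the planar fronts in the norm
\[
\|D\|_r=\max_{k\le2}\sup_{w\in S_r}\big\|e_w^{-1}\big(|\partial_w^kD_w|+|\nabla\partial_w^kD_w|\big)\big\|_\infty .
\]
Call $\vartheta$ \emph{$(\ell,\eta)$-good in direction $\nu$} if $|\xi|_-\le\eta$ and there is an $\ell$-family on $S_{r_0/2}$ with $\|U-q\|_{r_0/2}\le\eta$. This property is invariant under translations.

Only a bounded part of the medium matters for Theorem \ref{T:flow}, so we periodize it. Let $\omega_k$ be the variable $\Theta_k$, or the Poisson configuration in the unit cube centered at $k$. Keep the $\omega_k$ in a cube of side $N=\lceil\gamma^{-1}\epsilon^{-2}\rceil$ about the origin and repeat them periodically. This does not change $\vartheta$ on $\{|y|\le\epsilon^{-2}/3\}$. The law of the periodized $\vartheta$ is invariant under $\gamma\Z^d$ for the checkerboard, and under all translations for Poisson inclusions.

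\begin{theorem}\label{T:fronts}
Fix $\lambda>0$ and a sufficiently small $\eta>0$, and let $\ell=\lambda\epsilon^{-1/2}$. Let $\mathcal G_\nu$ be the event that the periodized medium is $(\ell,\eta)$-good in direction $\nu$.
\begin{itemize}
\item[(i)] If \eqref{E:H} holds, then $\inf_\nu\P(\mathcal G_\nu)\ge1-\epsilon^d$ for all small $\epsilon$.
\item[(ii)] If $d\le4$, $\gamma\to0$, and $\gamma^d\epsilon^{-(5-d)/2}\to\infty$, then $\P(\mathcal G_\nu)\to0$.
\end{itemize}
\end{theorem}

\subsection{Idea of the Construction}
The second term in \eqref{E:family} is a spring that ties the front to the plane $z=-w$, a device familiar from the physics of depinning \cite{ldw}. Over a patch of side $\ell$, the random force averages to $\gamma^{d/2}\ell^{-n/2}$, so it should displace the front by $(\gamma^d\ell^{5-d})^{1/2}$. Curvature displaces it by $\epsilon\ell^2$, which is why we need $\ell\sim\epsilon^{-1/2}$.

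Perturbing directly about $q_w$ fails, because the inverse of the linearized operator has size $\ell^2$ and the quadratic errors are much larger than $\ell^{-2}$. We instead double $\ell$ repeatedly and seek each new family in the form $U_{w+h(y')}+v$. As in Moser's KAM theorem for minimal foliations \cite{moser}, using the old family as a coordinate system cancels the dangerous terms, at the price of a narrower strip.

The only obstruction to a step is a local average of
\begin{equation}\label{E:F}
F_w(y')=\int_\R\phi_w\,(U_w-q_w)\,dz,\qquad \phi_w=\partial_wU_w .
\end{equation}
Translation invariance controls the expectation of this average. We control its fluctuations by estimating the influence of each cell, in the spirit of \cite{go}.

\subsection{Linear Estimates}
Let $L_w=-\Delta+W''(q_w)$, $\Pi_wv=\sigma^{-1}p_w\int p_wv\,dz$, and $\Pi_w^\perp=1-\Pi_w$. Let $\ell\ge1$, $\mu=\ell^{-2}$, $\tilde\mu\in[\mu/4,\mu]$, and $s=2d$. For functions $f$ on $\R^n$ and $v$ on $\R^d$, put
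\[
\langle f\rangle_p=\sup_{y_0'}\Big(\fint_{B_\ell(y_0')}|f|^p\Big)^{1/p},\qquad [v](y')=\|v(y',\cdot)\|_{L^s(\R)}.
\]
For a pair $h=h(y')$, $v=v(y)$, define
\[
Z=\ell^{-1}|h|+|\nabla h|+[v]+[\nabla v],\qquad \|(h,v)\|=\ell\langle Z\rangle_s .
\]
Morrey's inequality, used at scale $\ell$ for $h$ and at scale one for $v$, gives
\begin{equation}\label{E:morrey}
|h(y')|+|v(y',z)|\le C\ell\Big(\fint_{B_\ell(y')}Z^s\Big)^{1/s}\le C\|(h,v)\|.
\end{equation}
The following estimate is proved in the appendix.

\begin{lemma}\label{L:linear}
There are $r_0,c_*>0$ such that, for $w\in S_{2r_0}$, the system
\begin{equation}\label{E:system}
\sigma(\tilde\mu-\Delta')h=f+\dv'J,\qquad L_wv=\Pi_w^\perp(g+\dv H),\qquad\Pi_wv=0
\end{equation}
has a unique solution of finite norm whenever the right side below is finite, and
\[
\|(h,v)\|\le C\ell^2\langle f\rangle_{s/2}+C\ell\big\langle|J|+[g]+[H]\big\rangle_s .
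\]
The solution operator is holomorphic in $w$. For each $y_0'$, the estimate remains true if $Z,f,J,g,H$ are all multiplied by $e^{c_*|y'-y_0'|/\ell}$.
\end{lemma}

The next lemma upgrades uniform bounds to weighted ones.

\begin{lemma}\label{L:decay}
Let $w\in S_{2r_0}$. Suppose $u$ and $\tilde u$ solve \eqref{E:family}, possibly with different $\ell\ge1$ and different coefficients, and both are within a small constant $c$ of $q_w$. Then
\[
|u-\tilde u|+|\nabla(u-\tilde u)|\le C\|u-\tilde u\|_\infty^{1/2}e_w.
\]
\end{lemma}

\begin{proof}
The function $D=u-q_w$ solves $-\Delta D+(\ell^{-2}+\vartheta A)D=-\xi W'(q_w)$, where $A=\int_0^1W''(q_w+tD)\,dt$. Where $|z+\re w|\ge C$, we have $\re A\ge2$, and Kato's inequality gives $-\Delta|D|+2\theta_*|D|\le Ce^{-2|z+\re w|}$. By the maximum principle and the equation, $|D|+|\Delta D|\le Ce_w^2$ everywhere. The same bound therefore holds for $u-\tilde u$. Now apply the interior estimate
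\begin{equation}\label{E:interp}
|\nabla D(y)|\le C\sup_{B_\rho(y)}\big(\rho^{-1}|D|+\rho|\Delta D|\big)
\end{equation}
to $u-\tilde u$, with $\rho=\min\{1,\|u-\tilde u\|_\infty^{1/2}/e_w(y)\}$.
\end{proof}

\subsection{One Step of the Iteration}
In this subsection, $U$ is an $\ell$-family on $S_r$, $r\le r_0$, and $G=G(y')$ is a real function. We assume
\begin{equation}\label{E:A}
\max\big\{\ell^{-1},\ |\xi|_-,\ \|U-q\|_r,\ \ell^2\|G\|_\infty\big\}\le\eta\le\eta_0
\end{equation}
for a small constant $\eta_0$. A bar means that, after all derivatives have been taken, the parameter $w$ is replaced by $w+h(y')$. For $u=\bar U+v$, we consider the residual
\[
\cR=\cE(u)+\tilde\mu(u-q_w)-Gp_w .
\]
Set $g^0=(\mu-\tilde\mu)(U_w-q_w)+Gp_w$ and $f^0=\int\phi_wg^0\,dz$.

\begin{lemma}\label{L:normal}
Let $\|(h,v)\|<\infty$, $\|h\|_\infty<r-|\im w|$, and $\varrho:=\|h\|_\infty+\|v\|_\infty\le1$. There are $f,J,g,H$, depending holomorphically on $(h,v,w)$, such that
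\begin{equation}\label{E:bounds}
|f|\le C(\eta\ell^{-1}Z+Z^2),\qquad |J|+[g]+[H]\le C(\eta+\varrho)Z
\end{equation}
pointwise in $y'$, and such that, if $\Pi_wv=0$,
\begin{equation}\label{E:normal}
\begin{aligned}
\int\bar\phi\,\cR\,dz&=\sigma(\tilde\mu-\Delta')h-f^0-f-\dv'J,\\
\Pi_w^\perp\cR&=L_wv-\Pi_w^\perp(g^0+g+\dv H).
\end{aligned}
\end{equation}
The two left sides determine $\cR$. The bounds \eqref{E:bounds} also hold if $[\,\cdot\,]$ is defined with $L^2(\R)$.
\end{lemma}

\begin{proof}
The chain rule and \eqref{E:family} give, in the sense of distributions,
\begin{equation}\label{E:R}
\cR=-\dv(\bar\phi\nabla h+\nabla v)-\overline{\nabla'\phi}\cdot\nabla'h+\vartheta W''(\bar U)v+\cK,
\end{equation}
where
\[
\cK=\vartheta(6\bar Uv^2+2v^3)+\tilde\mu(\bar U+v-q_w)-\mu(\bar U-\bar q)-Gp_w .
\]
By \eqref{E:A}, we have $|g^0|\le C\eta\mu e_w$ and
\begin{equation}\label{E:K}
\begin{gathered}
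\cK=-g^0+\tilde\mu p_wh+O\big(|v|^2+\mu|v|+\mu(\eta+|h|)|h|e_w\big),\\
|\bar\phi-p_w|\le C(\eta+|h|)e_w,\qquad|\overline{\nabla'\phi}|\le C\eta e_w,\qquad|\overline{\partial_w\phi}|+|\overline{\nabla'\partial_w\phi}|\le Ce_w .
\end{gathered}
\end{equation}

Multiply \eqref{E:R} by $\bar\phi$ and integrate in $z$. When we move the divergence onto $\bar\phi$, the two terms $\bar\phi\,\overline{\nabla'\phi}\cdot\nabla'h$ cancel. In the term $\overline{\nabla\phi}\cdot\nabla v$ we integrate by parts once more, and use the identity $-\Delta\phi+\vartheta W''(U)\phi=-\mu(\phi-p)$, which is the $w$-derivative of \eqref{E:family}. The result is
\begin{align*}
\int\bar\phi\,\cR\,dz={}&-\dv'\int\big(\bar\phi^2\nabla'h+\bar\phi\nabla'v-v\overline{\nabla'\phi}\big)dz+\int\big(\bar\phi\,\cK-\mu(\bar\phi-\bar p)v\big)dz\\
&+\nabla'h\cdot\int\big(\overline{\partial_w\phi}\,(\bar\phi\nabla'h+\nabla'v)-v\overline{\nabla'\partial_w\phi}\big)dz .
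\end{align*}
If $\Pi_wv=0$, the first integral equals $\sigma\nabla'h+J$, where
\[
J=\int\big((\bar\phi^2-p_w^2)\nabla'h+(\bar\phi-p_w)\nabla'v-v\overline{\nabla'\phi}\big)dz .
\]
By \eqref{E:K} and $|\bar\phi-\phi_w|\le C|h|e_w$, the second integral is $\sigma\tilde\mu h-f^0+O(\eta\ell^{-1}Z+Z^2)$. The last line is $O(Z^2)$. This gives the first identity and the bounds on $f$ and $J$.

For the second identity, apply $\Pi_w^\perp$ to \eqref{E:R}. It commutes with $L_w$ and annihilates $\dv(p_w\nabla h)$. Write
\[
\vartheta W''(\bar U)v=W''(q_w)v+\vartheta\big(W''(\bar U)-W''(q_w)\big)v+\xi\tilde v,\qquad\tilde v=W''(q_w)v,
\]
and $\xi\tilde v=\xi_0\tilde v-\Xi\cdot\nabla\tilde v+\dv(\Xi\tilde v)$ with $|\xi_0|+|\Xi|\le2\eta$. By \eqref{E:K}, all remaining terms other than $L_wv$ and $g^0$ satisfy the bound for $g$ and $H$.

Finally, a distribution annihilated by $\Pi_w^\perp$ has the form $\alpha(y')p_w$. Its integral against $\bar\phi$ is $\alpha\int\bar\phi p_w\,dz$, and the last factor is close to $\sigma$ because $\eta$ and $|h|<r_0$ are small.
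\end{proof}

\begin{prop}\label{P:step}
Assume \eqref{E:A} and let $0<b<r$. Let $h^0$ be the bounded solution of $\sigma(\tilde\mu-\Delta')h^0=f^0$, and suppose that
\[
\|(h^0,0)\|+\ell^{-1}\le R\le\eta_0b\quad\text{for all }w\in S_{r-b}.
\]
Then there are solutions $\tilde U_w=\bar U+v$ of $\cE(\tilde U_w)+\tilde\mu(\tilde U_w-q_w)=Gp_w$, holomorphic in $w\in S_{r-b}$ and real for real $w$, with
\[
\|(h-h^0,v)\|\le C\big((\eta+R)R+\ell^{-1}\big).
\]
\end{prop}

\begin{proof}
Send $(h,v)$ to the solution of \eqref{E:system} with data $(f^0+f,J,g^0+g,H)$. By Lemma \ref{L:normal}, a fixed point has $\cR=0$. The image of $0$ lies within $C\ell^{-1}$ of $(h^0,0)$, so it has norm at most $C_1R$.

On the ball of radius $4C_1R$ we have $|h|\le b/2$, by \eqref{E:morrey}. There the map is holomorphic, and by Lemma \ref{L:linear} and \eqref{E:bounds} it differs from its value at $0$ by at most $C(\eta+R)R$. By Cauchy's estimate, it is a contraction of the ball of radius $2C_1R$. The fixed point is a uniform limit of iterates that are holomorphic in $w$ and real for real $w$. Holomorphy in $C_b^1$ follows from the equation and \eqref{E:interp}.
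\end{proof}

\begin{lemma}\label{L:green}
Assume \eqref{E:A}, and let $w\in S_r$ and $[\psi]\le\mathbf 1_{B_\ell(y_0')}$. Then the equation $(-\Delta+\vartheta W''(U_w)+\mu)\Psi=\psi$ has a solution with $|\Psi|\le C\ell^2e^{-c_*|y'-y_0'|/\ell}$.
\end{lemma}

\begin{proof}
Take $\tilde\mu=\mu$ and $G=0$, and differentiate \eqref{E:normal} at $(h,v)=0$. For $\Psi=\phi_wh+v$, the equation becomes \eqref{E:system} with data $(\int\phi_w\psi\,dz+f,J,\psi+g,H)$. Now $f,J,g,H$ are linear in $(h,v)$, and $\ell|f|+|J|+[g]+[H]\le C\eta Z$ pointwise. A Neumann series in the weighted norm of Lemma \ref{L:linear} gives a solution of norm at most $C\ell^2$. Conclude with \eqref{E:morrey}.
\end{proof}

\subsection{The Iteration}
Fix $\eta\le\eta_0$, and let $a>0$ be small depending on $\eta$. Constants $C_a$ may depend on $a$ and $\eta$. For large $\ell$, choose $m$ so that $\ell_0=2^{-m}\ell\in[a^{-1},2a^{-1})$. Put $\ell_j=2^j\ell_0$ and, for $0\le j<m$,
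\[
a_j=a\min\{j+1,m-j\}^{-9},\qquad b_j=a_j^{1/8},\qquad r_{j+1}=r_j-2b_j .
\]
Then $\ell_j^{-1}\le Ca_j$ and $\sum_j b_j\le Ca^{1/8}$, so $r_m\ge r_0/2$. One more constant $a_{-1}$, small depending on $a$, is chosen below.

We construct $\ell_j$-families $U^j$ recursively. Let $F^j$ be given by \eqref{E:F} for $U^j$, and define
\[
X_{-1}(y)=\fint_{B_{a_{-1}}(y)}\xi,\qquad X_j(y',w)=\fint_{B_{a_j\ell_j}(y')}F_w^j\quad\text{for }|\im w|\le r_j-b_j .
\]
Finally, let $Y_j=a_j^{-1}\sup|X_j|$ for $j\ge-1$.

\begin{prop}\label{P:iteration}
Let $0\le j\le m$. If $Y_i<3$ for $-1\le i<j$, then $|\xi|_-\le\eta$, the family $U^j$ is defined on $S_{r_j}$, and $\|U^j-q\|_{r_j}\le\eta$. The construction commutes with translations, and it is differentiable along any segment of coefficients satisfying the hypothesis.
\end{prop}

\begin{proof}
A bounded function $f$ differs from its average over balls of radius $t$ by the divergence of a field bounded by $t\|f\|_\infty$. In particular, $Y_{-1}<3$ implies $|\xi|_-\le Ca_{-1}$.

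The equation for $D=U_w^0-q_w$ is
\[
(L_w+\ell_0^{-2})D=-\xi W'(q_w+D)-6q_wD^2-2D^3 .
\]
In the norm $\|D\|=\langle[D]+[\nabla D]\rangle_s$, and for $\|D\|\le 1$, the right side has the form $g+\dv H$ with $\langle[g]+[H]\rangle_s\le C_a(|\xi|_-+\|D\|^2)$. We invert $L_w+\ell_0^{-2}$ on such data by splitting $D=p_wh+v$ and using Lemma \ref{L:linear}, with $\ell_0^{-2}v$ as a small perturbation. If $a_{-1}$ is small, the contraction principle gives a solution, holomorphic on $S_{2r_0}$, with $\|D\|_\infty\le C_aa_{-1}$. By Lemma \ref{L:decay} and Cauchy's estimate, we can fix $a_{-1}$ so that $\|U^0-q\|_{r_0}\le\eta/2$ and $|\xi|_-\le\eta$.

Given $U^j$ with $Y_j<3$, apply Proposition \ref{P:step} with $\ell=\ell_j$, $\tilde\mu=\mu/4$, $G=0$, and $b=b_j$. Here $f^0=\frac34\mu(X_j+\dv'B)$ with $|B|\le Ca_j\ell_j$. By Lemma \ref{L:linear}, we may take $R=Ca_j$. We obtain an $\ell_{j+1}$-family with $|U_w^{j+1}-U_w^j|\le Ca_j$ on $S_{r_j-b_j}$. Lemma \ref{L:decay} and Cauchy's estimate yield
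\[
\|U^{j+1}-U^j\|_{r_{j+1}}\le Ca_j^{1/2}b_j^{-2}=Ca_j^{1/4}.
\]
These increments sum to at most $Ca^{1/4}\le\eta/2$.

Each family is given by the unique fixed point of a contraction on a ball of prescribed radius. The contraction commutes with translations, does not depend on the choice of $(\xi_0,\Xi)$, and is smooth in $\xi\in L^\infty$ and in the previous family. This proves the last assertion.
\end{proof}

\subsection{Influence of One Cell}
We return to the periodized random medium and assume \eqref{E:H}. Let $M_j=\min\{2,\max_{-1\le i<j}Y_i\}$, with $M_{-1}=0$. We set $M_j=2$ as soon as some $Y_i\ge2$, so $M_j$ is always defined. Put
\[
\tau=C_a\gamma^d\ell^{5-d}\ \ (d\le4),\qquad\tau=C_a\gamma^5(\log\ell)^{99}\ \ (d=5),\qquad\tau=C_a\gamma^d\ \ (d\ge6).
\]
By \eqref{E:H}, $\tau|\log\epsilon|\to0$. Since $\log N\le C_a(|\log\epsilon|+|\log\tau|)$ for small $\epsilon$, it follows that
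\begin{equation}\label{E:tau}
\tau\log N\to0 .
\end{equation}

\begin{lemma}\label{L:cell}
For each $i$ and each point in the domain of $X_i$, there are deterministic numbers $c_k$ with $\sum_kc_k^2\le\tau$ and the following property. Suppose $\omega$ and $\omega'$ differ only in cell $k$, and $M_j(\omega')<2$. Then, for $i\le j$, the function $X_i$ is defined for both media, and $|X_i(\omega)-X_i(\omega')|\le a_ic_k$ at that point.
\end{lemma}

\begin{proof}
Join the two coefficients by a segment, and denote derivatives along it by a dot. The function $\dot\xi$ is bounded and supported within $C\gamma$ of $\gamma(k+N\Z^d)$. We show by induction on $i\le j$ that $X_i$ is defined along the segment and $|\dot X_i|\le a_ic_k$. This bound keeps $Y_i$ below $2+\sqrt\tau<3$ if $i<j$, so Proposition \ref{P:iteration} allows the induction to continue. For $i=-1$, we may take $c_k=C_a\gamma^d$ on $C_a\gamma^{-d}$ cells and zero elsewhere.

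Let $i\ge0$, $U=U^i$, and $B=B_{a_i\ell_i}(y_0')$. Then
\[
|B|\,X_i(y_0',w)=\int_{B\times\R}p_w(U_w-q_w)+\frac12\partial_w\int_{B\times\R}(U_w-q_w)^2 .
\]
The derivative of either integral along the segment is $\int\psi\dot U_w$ for some bounded $\psi$ with $[\psi]\le C\mathbf 1_B$. The bounded function $\dot U_w$ solves the equation of Lemma \ref{L:green} with right side $-\dot\xi W'(U_w)$. It decays exponentially in $z$, as in the proof of Lemma \ref{L:decay}. Hence Green's identity applies and gives $\int\psi\dot U_w=-\int\Psi\dot\xi W'(U_w)$. Using $|W'(U_w)|\le Ce_w$ and Cauchy's estimate on a disc of radius $b_i/2$, we obtain
\[
|\dot X_i(y_0',w)|\le Cb_i^{-1}a_i^{-n}\ell_i^{2-n}\int|\dot\xi|\,\Gamma,\qquad\Gamma=e^{-c_*|y'-y_0'|/\ell_i}e_w .
\]
We may therefore take
\[
c_k=Cb_i^{-1}a_i^{-d}\ell_i^{2-n}\gamma^d\sum_{k'\in k+N\Z^d}\Gamma(\gamma k').
\]
The last sum is at most $C$, because $\gamma N\ge\ell_i$. Also $\sum_{k'\in\Z^d}\Gamma(\gamma k')\le C\gamma^{-d}\ell_i^n$. Thus
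\[
\sum_kc_k^2\le Ca_i^{-2d-1}\gamma^d\ell_i^{5-d}.
\]
This is at most $\tau$: use $a_i\ge a(m-i)^{-9}$ if $d\le5$, and $a_i\ge a(i+1)^{-9}$ if $d\ge6$.
\end{proof}

\subsection{Proof of Theorem \ref{T:fronts}(i)}
We use the following inequality \cite[Theorem 6.7]{blm}. Let $T$ be a function of independent variables, and let $T_k$ be its infimum over the $k$-th variable. If $\sum_k(T-T_k)^2\le V$, then $\P\{T>\E T+t\}\le e^{-t^2/(2V)}$.

Let $\pi_j=\P\{M_j\ge1\}$. We prove by induction that $\pi_j\le(j+1)N^{-2d}$ for $-1\le j\le m$. For $j=m$, this and Proposition \ref{P:iteration} give the claim. Assume the bound for some $j<m$. Let $X$ be the value of $X_j$ at a fixed point, and let $\hat X=X\mathbf 1_{\{M_j<1\}}$. Note that $m$ and $a_j^{-1}$ are at most $C_a(\log N)^9$. The $o(\cdot)$ terms below are uniform in $j$, $\nu$, and the point.

\textit{Step 1: The mean.} We claim that $\E\hat X=o(a_j)$. For $j=-1$ the mean is zero. For $j\ge0$, multiplying \eqref{E:family} by $\phi_w$ gives
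\[
\ell_j^{-2}F_w=\dv'\int\phi_w\nabla'U_w\,dz-\partial_w\int\Big(\frac12\nabla U_w\cdot\nabla U_w+\vartheta W(U_w)\Big)dz .
\]
Fix $\im w$ and regard $X_j$ as a function of $(y',-\re w)\in\R^d$. Both integrals above are bounded, so the averages of this function over large cubes tend to zero, uniformly on $\{M_j<1\}$. The same then holds for $\E\hat X$.

Translating the medium translates this function and preserves $M_j$. For Poisson inclusions, $\E\hat X$ is therefore constant, hence zero. For the checkerboard, it is $\gamma\Z^d$-periodic and $C$-Lipschitz, with average zero. So $|\E\hat X|\le C\gamma$, which is $o(a_j)$ by \eqref{E:H}.

\textit{Step 2: The variance.} If cell $k$ is resampled, then $\hat X$ changes by at most $a_jc_k$ when both media have $M_j<1$, and by at most $C$ otherwise. The Efron-Stein inequality gives
\[
\E|\hat X-\E\hat X|^2\le a_j^2\tau+CN^d\pi_j=o(a_j^2).
\]

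\textit{Step 3: The tail.} Define
\[
T=\min\big\{1,\max\{M_j-1,\,2|X|/a_j\}\big\},
\]
with $T=1$ if $M_j=2$. By the first two steps, $\E T\le\pi_j+2a_j^{-1}\E|\hat X|=o(1)$.

We claim that $\sum_k(T-T_k)^2\le4\tau$ at every $\omega$. We may assume that some $\omega'$ differing from $\omega$ in at most one cell has $T(\omega')<1$, since otherwise the sum vanishes. By Lemma \ref{L:cell}, all $X_i(\omega)$ with $i\le j$ are then defined. Consider $2|X|/a_j$ together with the quantities $|X_i|/a_i-1$, for all $i<j$ and all points. Let $\Lambda$ be one that is largest at $\omega$; it exists by periodicity. If $\omega'$ differs from $\omega$ only in cell $k$ and $T(\omega')<1$, then
\[
T(\omega')\ge\Lambda(\omega')\ge\Lambda(\omega)-2c_k\ge T(\omega)-2c_k ,
\]
where the $c_k$ are the numbers attached to $\Lambda$ in Lemma \ref{L:cell}. This proves the claim. Hence $\P\{T=1\}\le e^{-1/(32\tau)}$.

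\textit{Step 4: The union bound.} On $\{M_j<1\}$, the function $X_j$ is periodic and $C_a$-Lipschitz. So there is a deterministic set of at most $N^{d+1}$ points such that $Y_j\ge1$ forces $|X_j|\ge a_j/2$ at one of them. By \eqref{E:tau},
\[
\pi_{j+1}\le\pi_j+N^{d+1}e^{-1/(32\tau)}\le\pi_j+N^{-2d}.
\]
This completes the induction.\qed

\subsection{Proof of Theorem \ref{T:fronts}(ii)}
This part is not used elsewhere in the paper.

\textit{Step 1: Two ordered good media are close.} Suppose $\vartheta\le\hat\vartheta$ are both good, with families $U$ and $\hat U$. Suppose they differ only in $Q=B_\ell\times[1,2]$ and its periodic copies. We claim that $I=\int_Q(\hat\vartheta-\vartheta)\le C\ell^{n-2}$.

The implicit function theorem, applied for each $y'$, gives $\hat U_0=U_{h}+v$ with $\Pi_0v=0$ and $|h|+|v|\le C\eta$. Apply Lemma \ref{L:normal} with $w=0$, $\tilde\mu=\mu$, $G=0$, and the $L^2$ version of $Z$, which is bounded. The residual is $\cR=-(\hat\vartheta-\vartheta)W'(\hat U_0)$, and on $Q$ it is comparable to $\hat\vartheta-\vartheta$. Let $\chi=e^{-c|y'|/\ell}$ with $c$ small. In the integrals below, the other copies of $Q$ contribute $o(I)$, since the period is much larger than $\ell$.

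Test the two equations \eqref{E:normal} with $\chi h$ and $\chi v$. The operator $-\partial_z^2+W''(q)$ is coercive on the orthogonal complement of $q'$. After absorbing the terms in \eqref{E:bounds}, we get $\int\chi Z^2\le C\eta I$. Testing the first equation with $\chi$ now gives
\[
cI\le C\int\chi\,(\ell^{-1}Z+Z^2)\le C(\ell^{n-2}I)^{1/2}+C\eta I .
\]
For small $\eta$, this proves the claim.

\textit{Step 2: Sprinkling.} Choose $\mathcal N\asymp\gamma^{-d}\ell^n$ cells $k\in5\Z^d$ that, within one period, affect $\vartheta$ only in $Q$. To \emph{raise} a cell is to replace $\Theta_k$ by its maximum with an independent copy, or to add one uniformly distributed point to it. The raised law has a square-integrable density with respect to the original one.

Give the chosen cells independent uniform labels in $[0,1]$. Fix an integer $K$. For $1\le i\le K$, let $\vartheta^i$ be obtained by raising the cells with label at most $iK^{-2}\mathcal N^{-1/2}$. The density of the law of $\vartheta^i$ has second moment at most $(1+CK^{-2}\mathcal N^{-1})^{\mathcal N}$, so this law is within $C/K$ of the original in total variation.

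By Chebyshev's inequality, with probability tending to one, we have for all $i<K$
\[
\int_Q(\vartheta^{i+1}-\vartheta^i)\ge cK^{-2}\gamma^d\mathcal N^{1/2}\ge cK^{-2}(\gamma^d\ell^{5-d})^{1/2}\ell^{n-2}.
\]
By Step 1, at most one $\vartheta^i$ is then good. Hence $\limsup\P(\mathcal G_\nu)\le C/K$ for every $K$.\qed

\section{Motion by Mean Curvature}\label{S:flow}

We follow the geometric approach of \cite{bs}, in which it suffices to compare $u^\epsilon$ with strict barriers. We argue at a first contact point, so the families for different directions never have to be glued together.

\begin{prop}\label{P:barrier}
Fix a realization of $\theta$ and a sequence $\epsilon\to0$ with the following property. For every $\lambda$ with $1/\lambda\in\mathbb N$ and all small $\epsilon$, the periodized medium is $(\lambda\epsilon^{-1/2},\lambda^4)$-good in every direction of an $\epsilon$-net of $S^{d-1}$.

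Let $(K_t)_{t_1\le t\le t_2}$ be a strict barrier with signed distance $\sd$. Suppose that $u^\epsilon\to1$ uniformly on $O\times[t_1,t_1+c\epsilon]$, for some neighborhood $O$ of $K_{t_1}$ and some $c>0$. Then $u^\epsilon\to1$ uniformly on compact subsets of $\{\sd>0,\ t_1\le t\le t_2\}$.
\end{prop}

\begin{proof}
Choose $c_0>0$ with $\partial_t\sd-\Delta\sd\le-2c_0$ on $\partial K_t$. Constants may now depend on the barrier, but not on $\lambda$. Fix a small $\lambda$ with $\lambda^2<c$, and put $\beta=\lambda^3$ and $\ell=\lambda\epsilon^{-1/2}$. It suffices to prove that, for small $\epsilon$,
\begin{equation}\label{E:goal}
u^\epsilon>q(\sd/\epsilon)-\beta\quad\text{in }\R^d\times[t_1,t_2].
\end{equation}

\textit{Step 1: The contact point.} Let $\Lambda$ be large depending on $\beta$. Since $u^\epsilon\ge-1$, \eqref{E:goal} holds where $\sd\le-\Lambda\epsilon$. By hypothesis, it holds for $t\le t_1+c\epsilon$. If it fails, there is a first time $t_0$ at which equality holds at some point $x_0$. We measure space in units of $\epsilon$ and time in units of $\epsilon^2$, with time origin at $t_0$. The equation becomes $\partial_tu+\cE(u)=0$.

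Suppose $\sd(x_0,t_0)\ge\Lambda\epsilon$. Then $0\le1-u\le2\beta$ on a backward cylinder about the contact point of radius and duration $\Lambda/2$. There $1-u$ is a subsolution of $\partial_t-\Delta+\theta_*$. For large $\Lambda$, this gives $1-u\le\beta/2$ at the contact point, which is false.

Thus $|\sd(x_0,t_0)|\le\Lambda\epsilon$. Put the spatial origin at the point of $\partial K_{t_0}$ nearest to $x_0$, and choose $\nu$ in the net within $\epsilon$ of $\nabla\sd$ there. Let
\[
Q=\{|y'|_\infty\le\ell,\ |z|\le\ell^{1/2},\ -\ell^2\le t\le0\}.
\]
On $Q$, the medium agrees with its periodization, $u\ge q(\sd/\epsilon)-\beta$, and Taylor's formula gives
\begin{equation}\label{E:taylor}
\sd/\epsilon=z+\epsilon\big(\tfrac12Ay'\cdot y'+Vt\big)+o(1),\qquad V-\operatorname{tr}A\le-c_0,\qquad|A|+|V|\le C.
\end{equation}

\textit{Step 2: Curved fronts.} Let $c_1=c_0/(4d)$ and $\varphi(y')=\epsilon(\frac12Ay'\cdot y'-c_1|y'|^2)$ for $|y'|_\infty\le\ell$. Then
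\begin{equation}\label{E:strict}
\epsilon(V+c_1)-\Delta'\varphi\le-c_0\epsilon/2\quad\text{on }Q.
\end{equation}
Extend $\varphi$ to $\R^n$ with $\ell^k|\nabla^k\varphi|\le C\lambda^2$ for $k\le2$.

Apply Proposition \ref{P:step} with $\tilde\mu=\mu=\epsilon/\lambda^2$, $G=(\mu-\Delta')\varphi$, $b=r_0/4$, and $\eta=R=C\lambda^2$. Since $\int\phi_wp_w\,dz=\sigma+O(\lambda^4)$, we have $\|(h^0-\varphi,0)\|\le C\lambda^4$. We obtain a family with
\begin{equation}\label{E:curved}
|\tilde U_w-q(z+w+\varphi)|\le C\lambda^4\quad\text{for }w\in S_{r_0/4}.
\end{equation}
In particular, $\tilde U_w-q_w=p_w\varphi+O(\lambda^4)$. This difference has bounded Laplacian, so its gradient is $O(\lambda)$ by \eqref{E:interp}. The equation for $\tilde U$ and Cauchy's estimate give, for real $w$,
\begin{equation}\label{E:curved2}
\begin{gathered}
\cE(\tilde U_w)=-p_w\Delta'\varphi+O(\lambda^2\epsilon),\\
\partial_w\tilde U_w=p_w+O(\lambda^2),\qquad\nabla'\partial_w\tilde U_w=O(\lambda),\qquad\partial_w^2\tilde U_w=O(1).
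\end{gathered}
\end{equation}

\textit{Step 3: A subsolution.} We add boundary layers of Fife-McLeod type \cite{fmcl}. With $\alpha=\sqrt{\theta_*}$ and $c_2=c_0/(12\theta^*)$, let
\[
\zeta=2\beta\Big(e^{-\theta_*(t+\ell^2)}+\sum_{i=1}^n\frac{\cosh\alpha y_i'}{\cosh\alpha\ell}\Big),\qquad\chi=c_2\epsilon+2\beta\frac{\cosh\alpha z}{\cosh\alpha\ell^{1/2}}.
\]
Then $(\partial_t-\Delta)\zeta=-\theta_*\zeta$, $|\nabla\zeta|\le\zeta$, and $\Delta\chi\le\theta_*\chi$. On $Q$ we have $\zeta+\chi\le C\beta$. Define
\[
\underline u=\tilde U_{w(y',t)}-\zeta-\chi,\qquad w(y',t)=\epsilon(V+c_1)t+\frac{6\theta^*}{\theta_*}\zeta .
\]
By the chain rule, \eqref{E:strict}, and \eqref{E:curved2}, almost everywhere in $Q$,
\[
\partial_t\underline u+\cE(\underline u)\le-p_w\big(\tfrac12c_0\epsilon+6\theta^*\zeta\big)+\big(\theta_*-\vartheta W''(q_w)+C\lambda\big)(\zeta+\chi)+C\lambda^2\epsilon .
\]
Since $W''(q_w)=4-6p_w$, the coefficient of $\zeta+\chi$ is at most $6\theta^*p_w-2\theta_*$. Moreover, $6\theta^*c_2=c_0/2$, and $p_w(\chi-c_2\epsilon)\le Ce^{-\alpha\sqrt\ell}=o(\epsilon)$. So the right side is at most $(-2\theta_*c_2+C\lambda^2+o(1))\epsilon$, which is negative.

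\textit{Step 4: Comparison.} By \eqref{E:taylor} and \eqref{E:curved},
\begin{equation}\label{E:shape}
\underline u=q\Big(\frac{\sd}{\epsilon}-c_1\epsilon(|y'|^2+|t|)+\frac{6\theta^*}{\theta_*}\zeta+o(1)\Big)-\zeta-\chi+O(\lambda^4).
\end{equation}
Where $|y'|_\infty=\ell$ or $t=-\ell^2$, the argument of $q$ is at most $\sd/\epsilon-c_1\lambda^2+C\lambda^3\le\sd/\epsilon$, and $\zeta\ge2\beta$. Where $|z|=\ell^{1/2}$, the first term is $q(\sd/\epsilon)+o(1)$, and $\chi\ge2\beta$. Thus $\underline u\le q(\sd/\epsilon)-\beta\le u$ on the parabolic boundary of $Q$, and so $\underline u\le u$ in $Q$.

At the contact point, $|y|\le\Lambda$ and $t=0$, so $\zeta+\chi=o(1)$. Then \eqref{E:shape} gives $u\ge q(\sd/\epsilon)-C\lambda^4-o(1)$. This contradicts $u=q(\sd/\epsilon)-\lambda^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:flow}]
Every sequence $\epsilon\to0$ has a summable subsequence, and it suffices to prove almost sure convergence along it. The sphere has an $\epsilon$-net with $C\epsilon^{1-d}$ points. By Theorem \ref{T:fronts}(i) and the Borel-Cantelli lemma, the hypothesis on the medium in Proposition \ref{P:barrier} holds almost surely.

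Let $\Omega$ be the largest relatively open subset of $\R^d\times[0,\infty)$ on which $u^\epsilon\to1$ locally uniformly. We have $(\partial_t-\Delta)(1-u^\epsilon)\le\theta^*\epsilon^{-2}(1-u^\epsilon)$, and initially $1-u^\epsilon\le2e^{-2\sd_E/\epsilon}$. Since $\sd_E$ is $1$-Lipschitz, the heat kernel formula gives
\[
1-u^\epsilon(x,t)\le C\exp\big(C\epsilon^{-2}t-2\epsilon^{-1}\sd_E(x)\big).
\]
So Proposition \ref{P:barrier} applies, with $t_1=0$, to rapidly shrinking balls that start inside $E$. It follows that the initial slice of $\Omega$ is $E$.

Now let $(K_t)$ be a strict barrier with $K_{t_1}\times\{t_1\}\subseteq\Omega$. A slight enlargement has the same properties. By Proposition \ref{P:barrier}, $K_t\times\{t\}\subseteq\Omega$ for $t<t_2$. Hence the complement of $\Omega$ is a weak set flow starting from $\R^d\setminus E$, and $E^+\subseteq\Omega$. The same argument applied to $-u^\epsilon$ treats $E^-$.
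\end{proof}

\section{Rare Events and Frozen Interfaces}\label{S:freeze}

\subsection{Idea of the Proof}
A ball on which $\vartheta$ is large, surrounded by a shell on which it is small, holds a droplet of either phase forever. In periodic media this phenomenon is known as bubbling; see \cite{fm} and the references there. Each droplet left behind by a retreating interface costs a fixed amount of energy. If the density of these traps is much larger than $\epsilon$, then the initial energy is too small to pay for any macroscopic motion.

\subsection{Construction of a Trap}
Let $\rho=4d\gamma_0$. In this section the medium is not periodized, and constants may depend on $\gamma_0$.

\begin{lemma}\label{L:trap}
There are $\eta>0$, $R\ge\rho$, and $\psi\in C^{1,1}(\R^d)$ such that $\sup\psi<1$, $\psi>1/2$ on $B_R$, $\psi=-1$ outside $B_{2R}$, and $\cE(\psi)\le0$ whenever
\begin{equation}\label{E:trap}
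\vartheta\ge1\ \text{ on }B_R,\qquad\vartheta\le\theta_*+\eta\ \text{ on }B_{2R}\setminus B_{R+\rho}.
\end{equation}
\end{lemma}

\begin{proof}
Let $u_1=q(\rho)$. Let $\Theta(u)$ equal $\theta_*+\eta$ for $u<0$, $\theta_*$ for $0\le u\le u_1$, and $1$ for $u>u_1$. Define
\[
P(u)=\int_{-1}^u\big(\Theta(t)W'(t)+\eta\big)dt .
\]
On $(-1,u_1]$, the function $P$ is positive and equals $\theta_*W+O(\eta)$. On $[u_1,1]$, it equals $W-(1-\theta_*)W(u_1)$ plus an affine function of size $O(\eta)$. For small $\eta$, it therefore has a first zero $u_2\in(u_1,1)$, and this zero is simple. The zero at $-1$ is simple too, since $P'(-1)=\eta$. We also take $\eta$ so small that $\int_0^{u_1}(2P)^{-1/2}>\rho$; the limit of this integral as $\eta\to0$ is $\theta_*^{-1/2}\rho$.

Solve $\Psi'=-\sqrt{2P(\Psi)}$ with $\Psi(R)=u_1$. The solution decreases from $u_2$ to $-1$ on a bounded interval whose length does not depend on $R$. Extend it by constants, and put $\psi(y)=\Psi(|y|)$. Take $R$ so large that the interval lies in $(R/2,2R)$ and $(d-1)|\Psi'(r)|/r\le\eta$ on it.

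Where $\psi$ is constant, $\cE(\psi)=\vartheta W'(\psi)\le0$. Elsewhere $\Psi''=P'(\Psi)$, so
\[
\cE(\psi)\le(\vartheta-\Theta(\psi))W'(\psi).
\]
The set $\{\psi>u_1\}$ is $B_R$, and $\{-1<\psi<0\}\subseteq B_{2R}\setminus B_{R+\rho}$. By \eqref{E:trap} and $\vartheta\ge\theta_*$, the right side is nonpositive.
\end{proof}

\subsection{Proof of Theorem \ref{T:freeze}}

\textit{Step 1: Traps are dense.} For the checkerboard, we can force \eqref{E:trap} by restricting $C\gamma^{-d}$ cell values. For Poisson inclusions, we ask for a point in each cube of a grid of side $\gamma/\sqrt d$ that meets $B_R$, and for no point within $\gamma$ of the shell. In both cases the event has probability at least $e^{-C\gamma^{-d}}$, and its translates by $6R\Z^d$ are independent. Choose $\kappa_*=4C$, so that this probability is at least $\epsilon^{1/4}$.

Partition the $y$-space into cubes of side $L=\epsilon^{-1/(2d)}$. Each cube contains at least $c\epsilon^{-1/2}$ of the translates of $B_{3R}$. So it contains no trap with probability at most $\exp(-c\epsilon^{-1/4})$. With probability tending to one, every cube meeting $\epsilon^{-1}B$ contains a trap.

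\textit{Step 2: The cost of leaving a trap.} Let $Q$ be such a cube, contained in $\epsilon^{-1}E$ and at distance at least $L$ from its boundary. Initially, $u$ lies above the translate of $\psi$ centered at the trap. By Lemma \ref{L:trap} and comparison, $u>1/2$ on a ball of radius $R$ in $Q$ for all times.

Fix a time and let $\mathcal F(Q)=\int_Q(\frac12|\nabla u|^2+\vartheta W(u))\,dy$. Since $\mathcal F(Q)\ge c\int_Q(1-u^2)|\nabla u|$, the coarea formula gives a level $l\in(0,1/2)$ such that $\{u>l\}$ has perimeter at most $C\mathcal F(Q)$ in $Q$. By the relative isoperimetric inequality, one of the sets $Q\cap\{u>l\}$ and $Q\cap\{u\le l\}$ has volume at most $C\mathcal F(Q)^{d/(d-1)}$. If $\mathcal F(Q)\le c$, it must be the second, because the first contains a ball of radius $R$. If $\mathcal F(Q)>c$, we use $|Q|=L^d$. In either case,
\[
|Q\cap\{u\le0\}|\le CL^d\mathcal F(Q).
\]
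The same argument applies to $-u$ in the cubes outside $\epsilon^{-1}E$.

\textit{Step 3: Summation.} The energy decreases along the flow, so $\sum_Q\mathcal F(Q)\le C\epsilon^{1-d}$ at all times. Return to the variable $x$. The part of $B$ where $u^\epsilon$ has the wrong sign has volume at most
\[
C\epsilon^dL^d\epsilon^{1-d}+C\epsilon L\le C\epsilon^{1/2},
\]
where the second term accounts for the cubes near $\partial E$. On the rest of $B$, the error is $1-|u^\epsilon|\le\sqrt{2W(u^\epsilon)}$. Its integral is at most $C\epsilon^{1/2}$, because $\int W(u^\epsilon)\,dx\le C\epsilon$.\qed

\section*{Appendix: Proof of Lemma \ref{L:linear}}

Let $w$ be real. On $L^2(\R)$, the operator $-\partial_z^2+W''(q_w)$ is nonnegative, its kernel is spanned by $p_w>0$, and its essential spectrum is $[4,\infty)$. Adding $\Pi_w$ makes the spectrum strictly positive. The spectrum on $L^s(\R)$ is the same, since the operator is a relatively compact perturbation of $-\partial_z^2+4$ and its eigenfunctions decay exponentially. The associated analytic semigroup therefore decays exponentially on $L^s(\R)$.

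Taking the product with the heat semigroup in $y'$ shows that $L_w+\Pi_w$ is invertible on $L^s(\R^d)$. The resolvent identity with $(1-\Delta)^{-1}$ then shows that it is an isomorphism $W^{1,s}\to W^{-1,s}$. By perturbation, this persists for $w\in S_{2r_0}$ with $r_0$ small, and the inverse is holomorphic in $w$. The inverse commutes with $\Pi_w$, so it solves the equation for $v$ in \eqref{E:system}.

For $h$, rescale $y'$ by $\ell$. The operator $\ell^2\tilde\mu-\Delta'$ is an isomorphism $W^{1,s}(\R^n)\to W^{-1,s}(\R^n)$, uniformly in $\tilde\mu$. Since $s>n$, functions in $L^{s/2}$ supported in a unit ball belong to $W^{-1,s}$.

Both isomorphisms persist under conjugation by the weight $e^{-2c_*|y'-y_1'|/\ell}$ if $c_*$ is small, because conjugation changes the operators by $O(c_*)$. This gives existence and uniqueness. It also bounds the norm of the solution on $B_\ell(y_1')$ by a sum over a covering by balls $B_\ell(y_i')$, in which the norm of the data on the $i$-th ball has the factor $Ce^{-2c_*|y_i'-y_1'|/\ell}$. Summing the series gives both the unweighted and the weighted estimate.\qed

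\end{document}
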